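\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{con*}{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\iso}{\cong}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\weyl}{\Delta}
\newcommand{\uH}{\underline{H}}
\newcommand{\uN}{\underline{N}}
\newcommand{\tN}{\tilde{\underline{N}}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A direct construction of balanced filtrations]{A direct construction of balanced semisimple filtrations for tilting modules}
\author{Claude}
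\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazi proved that the regular indecomposable tilting modules for a quantum group at a root of unity have balanced semisimple filtrations, with layers given by Kazhdan-Lusztig polynomials. We give a simpler proof from the same inputs. One formula carries a filtration across a wall, and one lemma on contravariant forms shows both that the result splits along direct summands and that it is self-dual. No graded version of the category is used. The proof also shows that the filtration is unique.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a complex semisimple Lie algebra, and let $U_l$ be its quantum group at a root of unity of order $l$. The formulae of Lusztig and Soergel give the composition factors of the indecomposable tilting module $T(A)$ attached to a dominant alcove $A$. This paper concerns the arrangement of those factors in layers.

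Andersen and Kaneda \cite{AK} proved that $T(A)$ has only one Loewy series when it is projective, and found examples in type $B_2$ where it has several. Hazi \cite{Hazi} showed that in every case $T(A)$ has a \emph{balanced semisimple filtration}: one which is self-dual, has semisimple layers, and induces the parity filtration on each factor of a Weyl filtration. His proof (we refer throughout to the arXiv version) is an induction using the wall-crossing functors $\theta_s$. It carries a contravariant form across the wall and chooses a compatible filtration of the required summand. It then refines and reorders the layers by Loewy length estimates, with a separate step for the middle layer. Another route is through a Koszul grading, as Coulembier \cite{Coulembier} explains for category $\mathcal O$. There the filtration is read off from a graded lift, and the work lies in constructing the grading, which for $U_l$ is done geometrically \cite{ABG}.

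We keep the induction, but write the filtration down in closed form. Below, $\eta:M\to\theta_sM$ is the unit of adjunction.

\begin{con*}\hfill
\begin{enumerate}[label=\arabic*.]
\item If $A$ is the bottom alcove, put the simple module $T(A)$ in layer $0$.
\item Otherwise choose $s$ with $As<A$, let $M=T(As)$, and filter $\theta_sM$ by
\[
(\theta_sM)_i=\theta_s(M_{i-1})+\rad\theta_s(M_i)+\eta(M_{i+1}).
\]
\item Project this filtration to the direct summand $T(A)$.
\end{enumerate}
\end{con*}

For example, number the alcoves of type $A_1$ by $0,1,2,\dotsc$, and denote each simple module by its number. Starting from the layers of $T(2)$, the construction gives
\[
\begin{matrix}1\\0\ \ 2\\1\end{matrix}
\quad\longrightarrow\quad
\begin{matrix}0\ \ 2\\1\ \ 1\ \ 3\\0\ \ 2\end{matrix}
\quad=\quad
\begin{matrix}2\\1\ \ 3\\2\end{matrix}
\ \ \oplus\ \
\begin{matrix}0\\1\\0\end{matrix}
\]
where the summands on the right are $T(3)$ and $T(1)$.

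The construction never mentions duality. The main point of this paper is that it does not need to. If no Weyl factor has its head in a negative layer, then under \emph{every} contravariant form the $i$th and $j$th terms of the filtration are orthogonal for $i+j<0$ (Lemma~\ref{lem:orth}). Applied to the forms that come from the direct summands, this gives the splitting and the self-duality in a single dimension count.

The first two sections collect known results, and the third contains the proof. One of the quoted results is that the parity filtration of a Weyl module is its radical series. An appendix deduces this from the mere existence of the parity filtration, which is what \cite{Hazi} uses.

Some of the ideas have earlier sources. The use of parity to make layers semisimple is taken from \cite{Hazi}. Wall-crossing for filtered modules goes back to Irving's work on category $\mathcal O$ \cite{Irving-filtered}, and Lemma~\ref{lem:wall} should be seen as a version of his idea. Lemma~\ref{lem:orth} is an ungraded counterpart of the positivity of the grading on homomorphisms between tilting modules \cite{Mazorchuk}. The appendix adapts arguments from \cite{Irving-socle} and \cite[\S3.5]{AK}.

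\section{Quantum groups at roots of unity}

Let $U_l=U^-U^0U^+$ be Lusztig's divided power quantum group over $\CC$ at a primitive $l$th root of unity. We make the usual assumptions for the theory of regular blocks: $l$ is odd, at least the Coxeter number, and prime to $3$ if there is a component of type $G_2$. Modules are finite-dimensional and of type $\mathbf 1$. The facts in this section are standard; see \cite[II.7, II.E, II.H]{Jantzen} and \cite[\S\S2--3]{AK}.

Duality of modules is defined by an involutive antiautomorphism $\tau$ of $U_l$ which fixes $U^0$ pointwise. A bilinear pairing of two modules is \emph{contravariant} if $(ux,y)=(x,\tau(u)y)$ for all $u\in U_l$. Vectors of different weights are then orthogonal. Simple modules and tilting modules are self-dual, so they carry non-degenerate contravariant forms.

Fix a weight in the bottom alcove. Its orbit under the dot action of the affine Weyl group meets each dominant alcove $A$ in one weight $\lambda_A$. We write $L(A)$, $\weyl(A)$ and $T(A)$ for the simple, Weyl and indecomposable tilting modules of highest weight $\lambda_A$, and we work with modules whose composition factors are among the $L(A)$. The module $\weyl(A)$ is generated over $U^-$ by a highest weight vector, and every module generated by a highest weight vector of weight $\lambda_A$ is a quotient of it. We write $[M]$ for the class of $M$ in the Grothendieck group, and compare classes coefficientwise in the basis $\{[L(A)]\}$.

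Let $\ell(A)$ be the number of reflection hyperplanes between $A$ and the bottom alcove. For a simple reflection $s$ of the affine Weyl group, $As$ is the reflection of $A$ in its wall of type $s$. When we write $As>A$ or $As<A$, we mean that $As$ is dominant and has greater or smaller length than $A$. The wall-crossing functor $\theta_s$ is exact and self-adjoint, and comes with a natural map $\eta:M\to\theta_sM$. It has the following properties.

\begin{enumerate}[label=(W\arabic*)]
\item If $As$ is not dominant then $\theta_s\weyl(A)=0$. Otherwise, writing $A^-<A^+$ for the two alcoves $A$ and $As$, there is an exact sequence
\[
0\to\weyl(A^+)\to\theta_s\weyl(A)\to\weyl(A^-)\to0.
\]
\item We have $\theta_sL(A)=0$ unless $As>A$. In that case the head and socle of $\theta_sL(A)$ are both isomorphic to $L(A)$. The socle is the image of $\eta$ and lies in the radical, and $L(As)$ is a composition factor of $\theta_sL(A)$.
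\item If $As<A$ then $\theta_sT(As)\iso T(A)\oplus Q$ for some tilting module $Q$.
\end{enumerate}
For semisimple $M$ we put $\beta_sM=\rad\theta_sM/\soc\theta_sM$.

\section{Kazhdan-Lusztig combinatorics}

\subsection*{Notation}

We follow \cite[\S3]{Soergel-KL}. The antispherical module $\mathcal N$ is free over $\ZZ[v^{\pm1}]$, with a basis $\{N_A\}$ indexed by the dominant alcoves. The generators $\uH_s$ of the Hecke algebra act by
\begin{equation}\label{eq:action}
N_A\uH_s=\begin{cases}
N_{As}+vN_A&\text{if }As>A,\\
N_{As}+v^{-1}N_A&\text{if }As<A,\\
0&\text{if $As$ is not dominant.}
\end{cases}
\end{equation}
The duality on $\mathcal N$ inverts $v$ and commutes with each $\uH_s$. There are two bases of self-dual elements,
\[
\uN_A=\sum_Bn_{B,A}N_B\in N_A+\sum_{B<A}v\ZZ[v]N_B,
\qquad
\tN_A\in N_A+\sum_{B<A}v^{-1}\ZZ[v^{-1}]N_B .
\]
The inverse parabolic Kazhdan-Lusztig polynomials $m^{A,B}$ are determined by $N_A=\sum_B\overline{m^{A,B}}\,\tN_B$ (see \cite[Theorem 3.5]{Soergel-KL}). Therefore
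\begin{equation}\label{eq:t}
\uN_A=\sum_Bt_{B,A}\tN_B,\qquad\text{where }t_{B,A}=\sum_Cn_{C,A}\overline{m^{C,B}}.
\end{equation}
These $t_{B,A}$ are the polynomials of \cite{Hazi}.

Give $v^iN_A$ the parity of $i+\ell(A)$. Then $\uH_s$ reverses parity, and $\uN_A$ and $\tN_A$ are homogeneous of parity $\ell(A)$. We will use the following observation twice.
\begin{itemize}
\item[$(\ast)$] A self-dual element of $\sum_B\ZZ[v]N_B$ is an integer combination of the $\uN_B$. A self-dual element of $\sum_B\ZZ[v^{-1}]N_B$ is an integer combination of the $\tN_B$.
\end{itemize}
Indeed, by unitriangularity the coefficients in the new basis lie in $\ZZ[v]$ or $\ZZ[v^{-1}]$ respectively, and they are self-dual.

\subsection*{Character formulae}

Setting $v=1$ and $N_A\mapsto[\weyl(A)]$ maps $\mathcal N$ onto the Grothendieck group, and by (W1) it turns $\uH_s$ into $\theta_s$. As in \cite{Hazi}, we take $l$ to be such that the next theorem holds, which is the case for almost all $l$.

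\begin{thm}\label{thm:inputs}\hfill
\begin{enumerate}[label={\upshape(\roman*)}]
\item At $v=1$ the element $\tN_A$ becomes $[L(A)]$.
\item $\Ext^1(L(A),L(B))=0$ whenever $\ell(A)\equiv\ell(B)\pmod 2$.
\item At $v=1$ the element $\uN_A$ becomes $[T(A)]$.
\end{enumerate}
\end{thm}

Part (i) is Lusztig's character formula \cite{KL,Lusztig,KT}, and (ii) is a standard consequence of it \cite{Andersen,CPS}. Part (iii) is Soergel's character formula \cite{Soergel-KL,Soergel-KM}.

By a \emph{filtration} $\{M_i\}_{i\in\ZZ}$ of $M$ we mean an increasing chain of submodules, equal to $0$ for $i\ll0$ and to $M$ for $i\gg0$. Its \emph{layers} are $M^i=M_i/M_{i-1}$, and it is \emph{semisimple} if they are. Its \emph{character} is
\[
\ch M=\sum_{i,B}[M^i:L(B)]\,v^i\tN_B\in\mathcal N.
\]
We call the filtration \emph{alternating} if $\ch M$ is homogeneous, that is, if $i+\ell(B)$ has the same parity for all composition factors $L(B)$ of all layers $M^i$. An alternating filtration is semisimple by Theorem~\ref{thm:inputs}(ii), and adjacent layers have no composition factor in common.

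We always filter a Weyl module by its radical series, so that $\weyl(A)_{-k}=\rad^k\weyl(A)$ for $k\geq0$. This is alternating by Theorem~\ref{thm:inputs}(ii), because the head is simple and each simple summand of a later radical layer has a non-split extension with a summand of the previous one.

\begin{thm}\label{thm:weyl}
We have $\ch\weyl(A)=N_A$.
\end{thm}

This is known \cite{PS}; see also the appendix. The \emph{parity filtration} of $\weyl(A)$ used in \cite{Hazi} is a semisimple filtration with character $N_A$. Such a filtration contains the radical series term by term, so by Theorem~\ref{thm:weyl} it is the radical series.

\begin{lem}\label{lem:simple}
If $Bs>B$ then
\[
\tN_B\uH_s=(v+v^{-1})\tN_B+\sum_C[\beta_sL(B):L(C)]\,\tN_C,
\]
and otherwise $\tN_B\uH_s=0$.
\end{lem}

\begin{proof}
Let $D$ be $\tN_B\uH_s-(v+v^{-1})\tN_B$ in the first case and $\tN_B\uH_s$ in the second. Then $D$ is self-dual, and it lies in $\sum_C\ZZ[v^{-1}]N_C$ by \eqref{eq:action}. By $(\ast)$ it is an integer combination of the $\tN_C$, so it is determined by its value at $v=1$. By (W2) this value is $[\beta_sL(B)]$ in the first case and $0$ in the second.
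\end{proof}

\section{Balanced semisimple filtrations}

\subsection*{Isotropic filtrations}

Let $T$ be a tilting module with a non-degenerate contravariant form. A filtration of $T$ is \emph{isotropic} if $T_i^\perp=T_{-i-1}$ for all $i$.

\begin{defn}[\cite{Hazi}]
An isotropic semisimple filtration of $T$ is \emph{balanced} if $T$ has a Weyl filtration, with highest weights in decreasing order, on each factor of which it induces a shift of the parity filtration.
\end{defn}

Here and below, ``decreasing'' is meant weakly and refers to a fixed total order refining the dominance order. For $i>0$, the submodule called $T_i$ in \cite{Hazi} is our $T_{i-1}$. The negative terms and all the layers $T^i$ are numbered in the same way in both papers.

\subsection*{Crossing a wall}

Given an alternating filtration of $M$, define
\begin{equation}\label{eq:wall}
(\theta_sM)_i=\theta_s(M_{i-1})+\rad\theta_s(M_i)+\eta(M_{i+1}).
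\end{equation}
If a homomorphism $f:M\to M'$ maps $M_i$ into (respectively onto) $M'_i$ for every $i$, then $\theta_sf$ has the same property, since this holds for each of the three terms in \eqref{eq:wall}.

\begin{lem}\label{lem:wall}
Formula \eqref{eq:wall} defines an alternating filtration, and $\ch\theta_sM=(\ch M)\uH_s$.
\end{lem}

\begin{proof}
Put $V=\theta_sM$ and $K_i=\theta_s(M_{i-1})+\rad\theta_s(M_i)$, so that $K_i$ is the preimage of $\rad\theta_s(M^i)$ in $\theta_s(M_i)$. The $K_i$ increase with $i$, hence so do the $V_i=K_i+\eta(M_{i+1})$.

By (W2) we have $\eta(M_i)\leq K_i$, so $V_i/K_i$ is a quotient of $M^{i+1}$. On the other hand $\theta_s(M_i)/K_i=\head\theta_s(M^i)$ is isomorphic to a summand of $M^i$. These two submodules of $V/K_i$ have no common composition factor, so they meet in $0$. Thus $V_i/K_i$ is isomorphic to its image in $V/\theta_s(M_i)$, which is $\eta(M^{i+1})=\soc\theta_s(M^{i+1})$. It follows that
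\[
[V_i]=[\theta_s(M_{i-1})]+[\rad\theta_s(M^i)]+[\soc\theta_s(M^{i+1})].
\]
Subtracting the same formula for $i-1$ gives
\[
[V^i]=[\head\theta_s(M^{i-1})]+[\beta_sM^i]+[\soc\theta_s(M^{i+1})].
\]
By Lemma~\ref{lem:simple} this says that $\ch V=(\ch M)\uH_s$, which is homogeneous.
\end{proof}

\subsection*{Frames}

We keep track of Weyl filtrations through their generators.

\begin{defn}
Let $M$ have a semisimple filtration. A \emph{frame} of $M$ is a finite list of vectors $x_a\in M_{h_a}$ of weights $\lambda_{B_a}$, with given integers $h_a$ and dominant alcoves $B_a$, such that
\[
M=\sum_aU^-x_a\qquad\text{and}\qquad[M]=\sum_a[\weyl(B_a)].
\]
The $h_a$ are the \emph{heights} of the frame, and $\sum_av^{h_a}N_{B_a}$ is its \emph{type}.
\end{defn}

We number a frame so that its weights decrease, and put $M_{(a)}=\sum_{b\leq a}U^-x_b$.

\begin{lem}\label{lem:flag}
The $M_{(a)}$ are submodules, and $M_{(a)}/M_{(a-1)}\iso\weyl(B_a)$. The image of $M_i\cap M_{(a)}$ in $\weyl(B_a)$ contains $\weyl(B_a)_{i-h_a}$.
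\end{lem}

\begin{proof}
Every vector of $M$ whose weight is greater than $\lambda_{B_a}$ lies in $M_{(a-1)}$. So, by induction on $a$, the space $M_{(a)}$ is a submodule and $M_{(a)}/M_{(a-1)}$ is a quotient of $\weyl(B_a)$. By dimension, none of these quotients is proper. The filtration induced on $\weyl(B_a)$ is semisimple, and its term with index $h_a$ is the whole module. Hence its term with index $h_a-k$ contains $\rad^k\weyl(B_a)$.
\end{proof}

Call the frame \emph{tight} if all the inclusions in Lemma~\ref{lem:flag} are equalities. Summing over $a$ gives
\begin{equation}\label{eq:ineq}
[M_i]\geq\sum_a[\weyl(B_a)_{i-h_a}],
\end{equation}
with equality for all $i$ exactly when the frame is tight. So by Theorem~\ref{thm:weyl},
\begin{equation}\label{eq:tight}
\text{a frame of $M$ is tight if and only if its type is $\ch M$.}
\end{equation}

\begin{lem}\label{lem:transport}
If $M$ has an alternating filtration and a tight frame of type $f$, then $\theta_sM$ has a frame of type $f\uH_s$.
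\end{lem}

\begin{proof}
First let $M=\weyl(A)$ and $V=\theta_sM$. We may assume that $As$ is dominant. In the notation of (W1), put $h=0$ if $A=A^-$ and $h=-1$ if $A=A^+$, so that
\begin{equation}\label{eq:h}
N_A\uH_s=v^hN_{A^+}+v^{h+1}N_{A^-}.
\end{equation}
Since $\theta_sL(A^+)=0$ we have $V=\theta_s(M_h)$. Hence $V_{h+1}=V$ and $V_h\geq\rad V$. Also $\Hom(V,L(A^+))=0$ by adjunction, so $\weyl(A^+)\leq\rad V$. A highest weight vector of $\weyl(A^+)$, together with a weight vector lifting one of $\weyl(A^-)$, is therefore a frame of type \eqref{eq:h}.

In general, give $M_{(a)}$ the alternating filtration $\{M_i\cap M_{(a)}\}$. By tightness, its $i$th term maps onto $\weyl(B_a)_{i-h_a}$. The remark after \eqref{eq:wall} now lets us lift the frame of $\theta_s\weyl(B_a)$ to weight vectors in $\theta_sM_{(a)}$, with heights increased by $h_a$. The same remark shows that these heights remain valid in $\theta_sM$. The submodules $\theta_sM_{(a)}$ filter $\theta_sM$ with factors $\theta_s\weyl(B_a)$, so the lifts together form the required frame.
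\end{proof}

The next lemma is the key to the proof.

\begin{lem}\label{lem:orth}
Suppose that $M$ and $M'$ have tight frames in which all heights are non-negative. Then every contravariant pairing of $M$ with $M'$ satisfies $(M_i,M'_j)=0$ whenever $i+j<0$.
\end{lem}

\begin{proof}
Let $J\subseteq U_l$ be the common annihilator of the composition factors of $M$ and $M'$. Then $\rad^kV=J^kV$ for every subquotient $V$ of either module, and $J$ lowers both filtrations by one step. As simple modules are self-dual, $\tau(J)=J$.

Suppose that $(x,y)\neq0$ for some $x\in M_i$ and $y\in M'_j$ with $i+j<0$. We may take $x$ and $y$ to have the same weight $\lambda$, and we choose such a counterexample with $\lambda$ maximal. By symmetry we may assume that $i<0$. Keeping $i$, $j$ and $y$ fixed, choose $x$ to lie in $M_{(a)}$ with $a$ minimal. Then $(M_i\cap M_{(a-1)},y)=0$.

The image of $x$ in $\weyl(B_a)$ is non-zero. By tightness it lies in $\rad^k\weyl(B_a)$, where $k=h_a-i>0$. Hence $\lambda<\lambda_{B_a}$, and $x-ux_a\in M_{(a-1)}$ for some $u\in J^k$. Since $ux_a\in M_i$, we obtain
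\[
0\neq(x,y)=(ux_a,y)=(x_a,\tau(u)y).
\]
Now $x_a\in M_{h_a}$ and $\tau(u)y\in M'_{j-k}$, and $h_a+(j-k)=i+j<0$. Taking the component of $\tau(u)y$ of weight $\lambda_{B_a}$ gives a counterexample of weight greater than $\lambda$, a contradiction.
\end{proof}

\subsection*{Proof of the main theorem}

\begin{thm}\label{thm:main}
Let $A$ be a dominant alcove. The module $T=T(A)$ has a filtration which is balanced semisimple with respect to every non-degenerate contravariant form, and for which $[T^i:L(B)]$ is the coefficient of $v^i$ in $t_{B,A}$.
\end{thm}

\begin{proof}
We show by induction on $\ell(A)$ that $T$ has a filtration of character $\uN_A$ which is isotropic for every such form and has a tight frame. This suffices. The filtration is alternating and hence semisimple, its layers are given by \eqref{eq:t}, and a tight frame supplies the required Weyl filtration. For the bottom alcove, $T=\weyl(A)=L(A)$ and we put it in layer $0$.

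Otherwise choose $s$ with $As<A$, and write $V=\theta_sT(As)=T\oplus Q$ as in (W3). By Lemmas~\ref{lem:wall} and~\ref{lem:transport} and by \eqref{eq:tight}, $V$ has an alternating filtration and a tight frame $\{x_a\}$, with character and type both equal to $\uN_{As}\uH_s$. By \eqref{eq:action} this element lies in $\sum_B\ZZ[v]N_B$, so all heights are non-negative. It is also self-dual, so
\begin{equation}\label{eq:dim}
\dim V_i+\dim V_{-i-1}=\dim V.
\end{equation}

Let $T_i$ and $Q_i$ be the projections of $V_i$ to $T$ and $Q$. Take any non-degenerate contravariant form on $T$, and pull it back to $V$ along the projection. Lemma~\ref{lem:orth} gives $(T_i,T_{-i-1})=0$. The same argument applies to $Q$, so
\[
\dim T_i+\dim T_{-i-1}\leq\dim T,\qquad\dim Q_i+\dim Q_{-i-1}\leq\dim Q.
\]
Since $V_i\leq T_i\oplus Q_i$, comparison with \eqref{eq:dim} forces equality everywhere. Therefore
\[
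V_i=T_i\oplus Q_i\qquad\text{and}\qquad T_i^\perp=T_{-i-1}.
\]

Next we split the frame. The augmentation ideal $\mathfrak m$ of $U^-$ acts nilpotently on $V$, so a set of vectors generates $V$ over $U^-$ if and only if it spans $V/\mathfrak mV$. We can therefore exchange each $x_a$ in turn for one of its two components in $T\oplus Q$ and still have a generating set. Both components lie in $V_{h_a}$ and have weight $\lambda_{B_a}$. The result is a frame of the same type, which is tight by \eqref{eq:tight}. Now every $V_{(a)}$, like every $V_i$, is the sum of its intersections with $T$ and $Q$. So the $x_a$ that lie in $T$ form a tight frame of $T$.

It remains to find $\ch T$. By \eqref{eq:tight} it lies in $\sum_B\ZZ[v]N_B$. It is self-dual, because isotropy makes $T^{-i}$ the dual of $T^i$. By $(\ast)$ we have $\ch T=\sum_Bc_B\uN_B$ with $c_B\in\ZZ$. At $v=1$, Soergel's formula turns this into $[T(A)]=\sum_Bc_B[T(B)]$. The classes $[T(B)]$ are linearly independent, so $\ch T=\uN_A$.
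\end{proof}

\begin{rem}
The filtration is unique, and so does not depend on the choices made in the construction. Indeed, let $\{T'_i\}$ be any balanced semisimple filtration of $T$ with character $\uN_A$. Lifting the generators of its Weyl factors gives a tight frame of type $\uN_A$. Lemma~\ref{lem:orth} then gives $T'_i\leq T_{-i-1}^\perp=T_i$, and the dimensions agree.
\end{rem}

\appendix
\section{Radical series of Weyl modules}

Hazi quotes from \cite{AK,AK-Loewy} that $\weyl(A)$ has some semisimple filtration $\{F_i\}$ of character $N_A$. We deduce Theorem~\ref{thm:weyl} from this. We use Lemmas~\ref{lem:wall}, \ref{lem:flag} and~\ref{lem:transport} and the inequality \eqref{eq:ineq}, none of which depends on that theorem.

Let $R_A$ be the character of the radical series of $\weyl(A)$. Since $F_i\geq\weyl(A)_i$, the element
\[
E_A=\frac{R_A-N_A}{v-1}=\sum_{i,C}[F_i/\weyl(A)_i:L(C)]\,v^i\tN_C
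\]
has non-negative coefficients in the basis $\{v^i\tN_C\}$. Write its value at $v=1$ as $e_A=\sum_Cc(A,C)[L(C)]$, and put $e_A=0$ if $A$ is not dominant. We must show that every $c(A,C)$ is zero. Note that $c(A,C)=0$ unless $L(C)$ occurs in $\rad\weyl(A)$.

Suppose that $As$ is dominant. The module $\theta_s\weyl(A)$ has character $R_A\uH_s$ and a frame of type \eqref{eq:h}. So \eqref{eq:ineq} says that
\[
\frac{v^hR_{A^+}+v^{h+1}R_{A^-}-R_A\uH_s}{v-1}=v^hE_{A^+}+v^{h+1}E_{A^-}-E_A\uH_s
\]
has non-negative coefficients in the same basis. Hence $\theta_se_A\leq e_A+e_{As}$. This also holds when $As$ is not dominant, since $\theta_s$ then kills every composition factor of $\weyl(A)$. If $Cs>C$, then by (W2) the module $\theta_sL(C)$ contains $L(C)$ at least twice and $L(Cs)$ at least once. Comparing the coefficients of these two simple modules gives
\begin{align}
c(A,C)&\leq c(As,C),\label{eq:c1}\\
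c(A,C)&\leq c(A,Cs)+c(As,Cs).\label{eq:c2}
\end{align}

Let $\nu=(l-1)\rho+l\mu$ with $\mu$ dominant, and let $C_\nu$ be the alcove whose upper closure contains $\nu$. The simple module of highest weight $\nu$ is projective and injective, so it occurs in no Weyl module of a different highest weight. Translating to $\nu$, we see that $L(C_\nu)$ occurs in $\weyl(A)$ only if $\nu$ lies in the closure of $A$ (compare \cite[\S3.5]{AK}). Such an alcove $A$ can be joined to $C_\nu$ by crossing walls through $\nu$, and the type $s$ of each of these walls satisfies $C_\nu s>C_\nu$. So \eqref{eq:c1} gives $c(A,C_\nu)\leq c(C_\nu,C_\nu)=0$. Thus $c(A,C_\nu)=0$ for all $A$.

Finally, let $C$ be any dominant alcove. Choose $\nu$ as above with $\langle\nu-\lambda_C,\alpha^\vee\rangle>0$ for all positive roots $\alpha$. A minimal gallery from $C$ to $C_\nu$ stays in the dominant chamber and goes up at every step. Applying \eqref{eq:c2} backwards along this gallery gives $c(A,C)=0$ for all $A$. \qed

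\end{document}
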